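\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vr}{\mathcal{V}^c(R)}
\newcommand{\ahp}{\mathcal{A}_{h,p}(\widehat{\mathfrak{gl}}_N)}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\om}{Hom}
\DeclareMathOperator{\qdet}{qdet}
\allowdisplaybreaks

\begin{document}

\title[Elliptic quantum algebras and quantum vertex algebras]{Elliptic quantum algebras of arbitrary level and twisted $\phi$-coordinated modules for the Etingof--Kazhdan quantum vertex algebra}
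\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $N\geqslant2$ and $c\in\CC$, we prove that the restricted level $c$ modules for the elliptic quantum algebra $\ahp$ are exactly the twisted $\phi$-coordinated modules for the Etingof--Kazhdan quantum vertex algebra $\vr$ of Belavin's $R$-matrix, provided that the nome vanishes at $h=0$. For a numerical nome and $c\neq0$, we show that $\vr$ has no nonzero modules of this kind, and that the equivalence is restored by passing to convergent modules. In both settings we construct nonzero modules at every level.
\end{abstract}

\maketitle

\section{Introduction}

Etingof and Kazhdan \cite{EK} attached quantum vertex algebras $\vr$ to the rational, trigonometric and elliptic $R$-matrices of type $A$. In the trigonometric case, Ko\v{z}i\'c \cite{K} identified their {\em $\phi$-coordinated modules}, in the sense of Li \cite{Li}, with the restricted level $c$ modules for the quantum affine algebra; see \cite{JKLT,Kong} for results of this kind in the Drinfeld presentation. The natural elliptic partner of $\vr$ is the algebra of Foda et al.\ \cite{FIJKMY} (see \cite{AFRS,FIR} for $N>2$). Its defining relation $RLL=LLR^*$ sees the level through a shift of the nome in $R^*$.

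Bagnoli, Jing and Ko\v{z}i\'c \cite[Thms.\ 6.6, 6.7]{BJK} connected the two structures for $N=2$, at level zero and for the nome $p=ah^{2b}$. They use {\em deformed} modules over an enlarged vertex algebra, and their converse needs two extra hypotheses on the module map. They point to arbitrary $N$ as a possible generalization. For $N=2$, the relation $RLL=LLR^*$ was also studied by Bagnoli, Butorac and Ko\v{z}i\'c \cite{BBK}, by means of a different quantum vertex algebra, built from that relation, and a generalized notion of module. Our aim is an exact correspondence for the Etingof--Kazhdan algebra itself, for all $N$ and all levels.

The two $L$-operators $L^\pm$ of \cite{FIJKMY} give a quantum current $L^+(L^-)^{-1}$ in the sense of \cite{RS}, from whose relations $R^*$ drops out. As in \cite{K}, this leads to undeformed modules. The difficulty lies in the converse, where both $L$ and $R^*$ have to be recovered from the current. We find $L$ by solving a difference equation. We then show that the leading error in $RLL=LLR^*$ is annihilated by an invertible linear operator.

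The main result is Theorem \ref{main}. For a nome vanishing at $h=0$, it identifies the restricted level $c$ modules for $\ahp$ with the twisted $\phi$-coordinated $\vr$-modules, with no further hypothesis. Corollary \ref{sl} does the same for $\widehat{\mathfrak{sl}}_N$. The condition on the nome is sharp: by Theorem \ref{nogo}, for a numerical nome and $c\neq0$ the only such $\vr$-module is zero. Theorem \ref{conv} shows that the equivalence nevertheless holds for a numerical nome once polynomiality of matrix coefficients is replaced by convergence. Finally, Theorem \ref{exist} provides nonzero modules in both settings, by adapting the twist of Fr{\o}nsdal \cite{Fr} and Jimbo et al.\ \cite{JKOS}. We do not treat the $h$-Yangian part of \cite{BJK}, nor the nonrestricted level zero modules, which the deformed modules of \cite{BJK} also accommodate.

\section{Preliminaries}

In this section, we collect the properties of Belavin's $R$-matrix. They are known in substance \cite{Bel,T,FIJKMY,FIR}. We include proofs because our arguments are sensitive to the normalization.

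\subsection{Elliptic $R$-matrix}

Fix $N\geqslant2$ and read matrix indices modulo $N$. Put $\omega=e^{2\pi\mathrm{i}/N}$, $g=\sum_j\omega^je_{jj}$, $s=\sum_je_{j+1,j}$ and $S(X)=sXs^{-1}$. Subscripts indicate tensor factors, $P$ is the permutation operator, and $x=z_1/z_2$ throughout. We write $F^\dagger(z_1,z_2)=PF(z_2,z_1)P$, so that $F^\dagger(x)=F_{21}(1/x)$. We call $F(z)$ {\em equivariant} if $F(\omega z)=g_1F(z)g_1^{-1}$. Its constant term is then diagonal in the first factor.

The matrices $X_{nk}=\sum_je_{j+n+k,j+k}\ot e_{j,j+n}$ commute with $g\ot g$ and $s\ot s$, and
$$
X_{nk}=S_1^kX_{n0},\quad X_{nk}P=X_{kn},\quad PX_{nk}P=X_{-n,-k},\quad \sum_{n=0}^{N-1}X_{n0}=P,\quad\sum_{k=0}^{N-1}X_{0k}=1 .
$$
For the moment, let $h$ be a small complex number, $y=e^{-h}$, $0<|t|<1$ and $p=t^N$. Define $\Rb(z)$ for $|t|<|z|<|t|^{-1}$ by
$$
\frac{\Rb(z)}{N(1-y)}=\sum_{n=0}^{N-1}\Big(\frac{z^nX_{n0}}{1-z^N}+\frac{y^nX_{0n}}{1-y^N}\Big)-X_{00}
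+\sum_{n,k\geqslant1}t^{nk}\big(z^ny^kX_{nk}-z^{-n}y^{-k}X_{-n,-k}\big).
$$
It is equivariant, holomorphic at $h=0$, and equal to $1$ there. On $|t|<|z|<1$, the coefficient of $z^n$ on the right is $(1-yt^nS_1)^{-1}X_{n0}$. On $1<|z|<|t|^{-1}$ it is smaller by $X_{n0}$. Hence
$$
\Rb(z)=y\,S_1\Rb(tz),\qquad (1-z)\Rb(z)\big|_{z=1}=(1-y)P,
$$
and $\Rb$ extends to $\CC^\times$ with simple poles at $z^N\in p^{\ZZ}$. These properties characterize Belavin's $R$-matrix.

Comparing Laurent coefficients gives the following Liouville principle.
\begin{itemize}
\item[(L)] Let $F$ be equivariant and holomorphic on $|t|<|z|<|t|^{-1}$, with $F(z)=\lambda S_1F(tz)$ for some $\lambda$ close to $1$. Then $F=0$ if $\lambda\neq1$, and $F=1\ot\mathrm{const}$ if $\lambda=1$.
\end{itemize}

Let $\xi$ and $\xi^*$ be an antisymmetric vector and covector of $(\CC^N)^{\ot N}$ with $\xi^*\xi=1$. Put $F_\wedge(z)=F_1(z)F_2(ze^h)\cdots F_N(ze^{(N-1)h})$. For an $R$-matrix, $F_i$ stands for $R_{i0}$.

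\begin{lem}\label{Rlem}
\begin{enumerate}[(a)]
\item $\Rb\,\Rb^\dagger=\mathcal U$ is a scalar, $\mathcal U(e^u)=-(1-y)^2u^{-2}+O(1)$, and
$$\Rb_{12}(z_1/z_2)\Rb_{13}(z_1/z_3)\Rb_{23}(z_2/z_3)=\Rb_{23}(z_2/z_3)\Rb_{13}(z_1/z_3)\Rb_{12}(z_1/z_2).$$
\item $\Rb(y)=G(1+P)$, where $G=1+O(h)$.
\item $\Rb_\wedge(z)\xi=\delta(z)\xi$, where $\delta(z)=\mathrm{const}\cdot\theta(y^Nz^N)/\theta(z^N)$ and $\theta(z)=(z;p)_\infty(p/z;p)_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $F=\Rb\,\Rb^\dagger$ satisfies $F(z)=S_1F(tz)$. If $R_0$ is the constant term of $\Rb(e^u)$, the coefficient of $u^{-1}$ in $F(e^u)$ is a multiple of $P(PR_0P)-R_0P=0$. So the principal parts of $F$ are scalar, and (L) gives $F=\frac1N\tr_1F$. As $F$ commutes with $g\ot g$ and $s\ot s$, it is scalar.

Regard the difference of the two sides of the Yang--Baxter equation as a function of $z_1$. Its residue at $z_1=z_2$ vanishes identically. Its residue at $z_1=z_3$ vanishes because $\mathcal U(z)=\mathcal U(1/z)$ is scalar. The other poles are translates of these, so (L) applies with $\lambda=y^2$.

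(b) The definition gives $\Rb(y)P=\Rb(y)$ and $\Rb(y)=1+P+O(h)$. Take $G=\frac12(\Rb(y)+1-P)$.

(c) By (a) and (b), each $1+P_{i,i+1}$ annihilates $\Rb_\wedge(z)\xi$. So this vector equals $\xi\ot\delta(z)$. The matrix $\delta(z)$ commutes with $g$ and $s$, hence is a scalar. It depends only on $z^N$, and $\delta(z)=y^N\delta(tz)$. For $i\geqslant2$, the residue at $ze^{(i-1)h}=1$ vanishes, since it contains $\Rb_{i-1,0}(y)P_{i0}=P_{i0}\Rb_{i-1,i}(y)$ applied to a vector antisymmetric in $i-1,i$. So $\delta$ has at most simple poles, at $z^N\in p^\ZZ$, which determines it up to a constant.
\end{proof}

\subsection{Normalization}

From now on, $h$ is formal. Put
$$
R(z)=\nu(z)\Rb(z),\qquad \log\nu=-\big(1+e^{hz\partial_z}+\dots+e^{(N-1)hz\partial_z}\big)^{-1}\log\delta .
$$
This is the only scalar multiple of $\Rb$ with $R\equiv1 \bmod h$ and $R_\wedge(z)\xi=\xi$.

\begin{lem}\label{norm}
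We have $R(z)=S_1R(tz)$ and $RR^\dagger=1$. If $\nu'$ corresponds to another value of $t$, possibly zero, then $\nu'/\nu$ has no pole at $z^N=1$ and equals $1$ there.
\end{lem}

\begin{proof}
The matrices $S_1R(tz)$ and $R^\dagger(z)^{-1}$ are scalar multiples of $R(z)$, so it suffices to check their normalization. This is clear for the first. For the second we need $R_{0N}(e^{-(N-1)h}/z)\cdots R_{01}(1/z)\xi=\xi$. Conjugation by the map $e_j\mapsto e_{-j}$ in both factors turns $R_{21}$ into $R_{12}$. So this is the identity $R_\wedge\xi=\xi$ with the factors $1,\dots,N$ reversed.

By Lemma \ref{Rlem}(c), the principal part of $\log\delta$ at $z^N=1$ does not depend on $t$. Hence $\gamma=\nu'/\nu$ has no pole there. Unitarity gives $\gamma(z)\gamma(1/z)\,\mathcal U'(z)=\mathcal U(z)$, so $\gamma(1)^2=1$ by Lemma \ref{Rlem}(a). As $\gamma\equiv 1\bmod h$ and $\gamma$ depends only on $z^N$, the claim follows.
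\end{proof}

The $h$-coefficients of $R$ are polynomials in the $z\partial_z$-derivatives of the $h$-coefficients of the entries of $\Rb$. They are therefore holomorphic in $t$, including at $t=0$. So we may take for $t$ any nonzero element of $\CC[[h]]$ whose constant term $t_0$ satisfies $\varrho:=|t_0|<1$. We call the nome {\em formal} if $t_0=0$, and {\em numerical} otherwise. For a formal nome, the entries of $R(z)$ lie in $\CC[z^{\pm1},(1-z^N)^{-1}][[h]]$.

Let $\iota_+$ and $\iota_-$ denote the Laurent expansions on $\varrho<|z|<1$ and $1<|z|<\varrho^{-1}$. Periodicity becomes the coefficientwise identity
\begin{equation}\label{per}
\iota_-R(z)=S_1(\iota_+R)(tz).
\end{equation}
For $N=2$, $\iota_+R$ is the matrix $R^+$ of \cite{FIJKMY} with $q=y$ and $p^{1/2}=-t$. Up to rescaling $h$, it is the one used in \cite{BJK}.

Fix $c\in\CC$ and let $R^*$ be the $R$-matrix with $t$ replaced by $t^*=te^{hc}$. Until Section \ref{secnum}, the nome is formal.

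\subsection{Notation}

Let $W$ be a topologically free $\CC[[h]]$-module. A matrix series is {\em regular} if its entries lie in $\om(W,W((z_1,\dots,z_n))_h)$, where the subscript denotes $h$-adic completion. Products of regular series with an unexpanded $R(x)$ are taken, modulo each power of $h$, in the localization at $z_1^N-z_2^N$.

Modulo $h^k$, each homogeneous component of a regular series $F(z_1,z_2)$, applied to a vector, is a Laurent polynomial. This has the following consequence.
\begin{itemize}
\item[(D)] $F$ is determined by $F(ze^u,z)$. If $F$ is equivariant in $z_1$ and $u^r$ divides $F(ze^u,z)$ modulo $h^k$, then $F$ is $(z_1^N-z_2^N)^r$ times a regular series modulo $h^k$.
\end{itemize}

\section{Elliptic quantum algebra}\label{secA}

In this section, we recall the restricted modules for $\ahp$. We then study the series $L(z)$ without assuming the defining relation.

\subsection{Restricted modules}

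Call $L(z)$ {\em admissible} if
\begin{equation}\label{L}
L(z)=1-h\sum_{m\in\ZZ}t^{\max(-m,0)}\,\ell_m\,z^m
\end{equation}
for an equivariant regular $N\times N$ matrix series $\ell(z)=\sum_m\ell_mz^m$. The entries of the $\ell_m$ are the generators of $\ahp$ in \cite{FIJKMY}, rescaled by $h$ as in \cite{EK}. Regularity says that $\ell_mw\to0$ as $m\to-\infty$ for every $w\in W$.

\begin{defn}
A {\em restricted $\ahp$-module of level $c$} is a topologically free module $W$ with an admissible $L(z)$ such that
\begin{equation}\label{RLL}
\iota_+R(x)\,L_1(z_1)L_2(z_2)=L_2(z_2)L_1(z_1)\,\iota_+R^*(x).
\end{equation}
\end{defn}

Let $\Theta F(z)=SF(t^*z)$. Let $\Pi F$ be the trace of the constant term of $F$, regarded as a scalar matrix. For an admissible $L$, put $L^+=L$ and $L^-=\Theta L$.

Modulo $h^k$, the series $L^+$ has finitely many negative powers, $L^-$ has finitely many positive powers, and $L^-(z)w$ is a Laurent polynomial. Their inverses have the same properties. So a product of these series and their inverses is defined whenever no $L^-(z_i)$ stands to the left of an $L^+(z_i)$ with the same variable. It is regular if no $L^-$ stands to the left of any $L^+$.

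Omitting the argument $z_i$ of $L_i^\pm$, define
\begin{align*}
A^{\pm\pm}&=R(x)L_1^\pm L_2^\pm-L_2^\pm L_1^\pm R^*(x),\\
A^{\pm\mp}&=\iota_\pm R(e^{\mp hc}x)L_1^\pm L_2^\mp-L_2^\mp L_1^\pm\,\iota_\pm R^*(x).
\end{align*}
By \eqref{per} for $R$ and for $R^*$,
\begin{equation}\label{shift}
A^{-+}=\Theta_1\iota_+A^{++},\quad \iota_-A^{--}=\Theta_1A^{+-},\quad A^{+-}=\Theta_2\iota_-A^{++},\quad\iota_+A^{--}=\Theta_2A^{-+}.
\end{equation}
Thus \eqref{RLL} means that all four series vanish; cf.\ \cite[Prop.\ 1]{FIJKMY}.

Call a pair of series $(f^+,f^-)$ {\em matched} if, for some equivariant $f=\sum f_mz^m$,
$$
f^+=\sum t_0^{\max(-m,0)}f_mz^m,\qquad f^-=\sum t_0^{\max(m,0)}Sf_mz^m,
$$
where $0^0=1$. Then $f^+-f^-+\Pi f^+=\Lambda f$, where $\Lambda$ acts on $f_m$ by
\begin{equation}\label{Lambda}
1-t_0^mS\quad(m>0),\qquad t_0^{-m}-S\quad(m<0),\qquad 1-S+\Pi\quad(m=0).
\end{equation}
Since $f_0$ is diagonal, {\em $\Lambda$ is invertible}.

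\begin{lem}\label{defect}
The series $A^{\pm\pm}/\nu(x)$ are regular. Suppose that $h^n$ divides all $A^{\eps\eta}$, where $n\geqslant1$, and let $a^{\eps\eta}=h^{-n}A^{\eps\eta}\bmod h$. Then $a^{\pm\pm}$ are regular and $(a^{\eps\eta})^\dagger=-a^{\eta\eps}$. The pairs $(a^{+\eta},a^{-\eta})$ are matched in $z_1$, and the pairs $(a^{\eps+},a^{\eps-})$ are matched in $z_2$.
\end{lem}

\begin{proof}
By Lemma \ref{norm}, the matrices $\Rb$ and $R^*/\nu$ have simple poles at $x^N=1$, with the same residues. As $PL_1^\pm(z)L_2^\pm(z)=L_2^\pm(z)L_1^\pm(z)P$, the first claim follows from (D). Hence $a^{\pm\pm}$ are regular, and both expansions $\iota_\pm$ give the same leading term.

By unitarity, $(A^{\eps\eta})^\dagger$ is $-A^{\eta\eps}$ multiplied on each side by an inverse $R$-matrix, which is $1$ modulo $h$. Finally, suppose $F^-=\Theta F^+$ and both series are divisible by $h^n$. Comparing coefficients shows that their leading terms are matched. Now use \eqref{shift}.
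\end{proof}

\subsection{Quantum determinant}

For an admissible $L$, put $\Delta(z)=\xi^*L_\wedge(z)\xi$, and let $\kappa$ be the constant term of $\Delta(z)$. Under \eqref{RLL}, $\Delta$ is the quantum determinant of \cite{FIJKMY,FIR}. We need an approximate form of its centrality.

\begin{lem}\label{qdet}
Under the hypothesis of Lemma \ref{defect}, we have $L_\wedge\xi\equiv\xi\Delta\bmod h^n$ and
$$
[\kappa,L_2^\eta(z_2)]\equiv h^n\,\Pi_1a^{+\eta}\mod h^{n+1}.
$$
In particular, \eqref{RLL} implies that $L_\wedge\xi=\xi\Delta$ and that $\kappa$ commutes with $L^\pm$.
\end{lem}

\begin{proof}
Put $z_1=yz_2$ in the regular series $A^{++}/\nu$ and multiply by $1-P$ on the right. Lemma \ref{Rlem}(b) gives $(1+P)L_1(yz)L_2(z)(1-P)\equiv0\bmod h^n$. Hence $L_\wedge\xi=\xi\Delta+h^n\zeta$ with $\xi^*\zeta=0$.

Now move $L_0^\eta(z_2)$ through $L_\wedge(z_1)$, one factor at a time. With the arguments and expansions that occur in $A^{+\eta}$, we get
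$$
R_\wedge L_\wedge L_0^\eta-L_0^\eta L_\wedge R^*_\wedge\equiv h^n\sum_{i=1}^Na^{+\eta}_{i0}\mod h^{n+1}.
$$
Take the matrix element between $\xi^*$ and $\xi$. Since $R_\wedge\xi=R_\wedge^*\xi=\xi$ and $\xi^*R_\wedge\zeta\equiv0\bmod h$, the left side becomes $[\Delta(z_1),L_0^\eta(z_2)]$. The right side becomes $h^n$ times the trace of $a^{+\eta}$ over its first factor. Take the constant term in $z_1$.
\end{proof}

\subsection{Factorization of currents}

A {\em current} is an equivariant regular $N\times N$ matrix series $\Lc(z)\equiv1\bmod h$.

\begin{lem}\label{fact}
The formula
\begin{equation}\label{cur}
\Lc(z)=\kappa\,L^+(z)L^-(z)^{-1}=\kappa\,L(z)\,s\,L(te^{hc}z)^{-1}s^{-1}
\end{equation}
is a bijection from admissible series to currents. A linear map intertwines two currents if and only if it intertwines the corresponding admissible series.
\end{lem}

\begin{proof}
Since $\kappa\equiv1-h\tr\ell_0\bmod h^2$, equation \eqref{cur} reads $(1-\Lc)/h=\Lambda\ell+hH(\ell)$. Here $H(\ell)$ is regular and equivariant, and $H(\ell)\bmod h^k$ depends only on $\ell\bmod h^k$. So $\ell\mapsto\Lambda^{-1}\big((1-\Lc)/h-hH(\ell)\big)$ is an $h$-adic contraction, and it has a unique fixed point. Both \eqref{cur} and the iteration that solves it commute with intertwiners.
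\end{proof}

\section{Etingof--Kazhdan's quantum vertex algebra}\label{secV}

In this section, we recall $\vr$ and its modules. The definitions make sense for every nome.

Take the $h$-adically completed free algebra on the entries of matrices $T^{(r)}$, $r\geqslant0$, and put $T(u)=1-h\sum_rT^{(r)}u^r$. Let ${\rm U}(R)$ be its largest topologically free quotient in which
\begin{equation}\label{RTT}
R(e^{u-v})T_1(u)T_2(v)=T_2(v)T_1(u)R(e^{u-v}).
\end{equation}
In this relation one may replace $R(x)$ by $\widetilde R(x)=(1-x^N)\Rb(x)$, which has no pole at $x^N=1$. For $u=(u_1,\dots,u_n)$ write $T_{[n]}(u)=T_1(u_1)\cdots T_n(u_n)$, and similarly for other matrices. For $v=(v_1,\dots,v_m)$ put
$$
R_{nm}(xe^{u-v})=\prod_{i=1,\dots,n}^{\longrightarrow}\ \prod_{j=1,\dots,m}^{\longleftarrow}R_{i,n+j}(xe^{u_i-v_j}).
$$

\begin{thm}[{\cite[Lemma 2.1, Thm.\ 2.3]{EK}}]
There is a unique operator series $T^-(u)$ on $\vr={\rm U}(R)$ such that $T^-(u)\vac=\vac$ and
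$$R(e^{u-v+hc/2})T_1^-(u)T_2(v)=T_2(v)T_1^-(u)R(e^{u-v-hc/2}).$$
The space $\vr$ is an $h$-adic quantum vertex algebra with vacuum $\vac=1$ and
$$Y(T_{[n]}(u)\vac,z)=T_{[n]}(z+u)\,T^-_{[n]}(z+u+hc/2)^{-1}.$$
\end{thm}

In \cite{EK} the nome is numerical and the relation $\qdet T(u)=1$ is imposed. The proof rests on the Yang--Baxter equation and unitarity, so it applies here; cf.\ \cite[Sect.\ 4]{BJK}.

Let $\Gamma(x)$ be the linear operator on $(\ndo\CC^N)^{\ot n}\ot(\ndo\CC^N)^{\ot m}$ given by
$$
\Gamma(x)\colon E\ot F\mapsto (E\ot1)\,R_{nm}(xe^{u-v+hc})^{-1}(1\ot F)\,R_{nm}(xe^{u-v}).
$$
It is the identity modulo $h$, hence invertible. Moving $T^-$ to the right gives
\begin{equation}\label{Y}
\Gamma(e^{z_0})\big[Y(T_{[n]}(u)\vac,z_0)\,T_{[m]}(v)\vac\big]=T_{[n+m]}(z_0+u,v)\vac .
\end{equation}
This formula determines $Y$, and it is all that we use. It shows that $\tau\colon T(u)\mapsto g^{-1}T(u)g$ is an automorphism of $\vr$ with $\tau^N=1$.

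The next definition is due to Li, Tan and Wang; cf.\ \cite[Def.\ 6.4, Rem.\ 6.5]{BJK}. Our variable $z$ is the $N$-th root of the usual one, and the associate is $\phi(z^N,z_0)=z^Ne^{Nz_0}$.

\begin{defn}\label{mod}
A {\em twisted $\phi$-coordinated $\vr$-module} is a topologically free $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon\vr\to\om(W,W((z))_h)$ that has the following properties. First, $Y_W(\vac,z)=1$ and $Y_W(\tau a,z)=Y_W(a,\omega^{-1}z)$. Second, {\em weak associativity} holds: for all $a,b\in\vr$ and $k>0$ there is an $r$ such that, modulo $h^k$, the series $(z_1^N-z_2^N)^rY_W(a,z_1)Y_W(b,z_2)$ is regular and its value at $z_1=z_2e^{z_0}$ is
$$z_2^{Nr}(e^{Nz_0}-1)^r\,Y_W(Y(a,z_0)b,z_2).$$
\end{defn}

For such a module, $Y_W(T(0)\vac,z)$ is a current.

\section{Equivalence of the module categories}\label{secmain}

In this section, we prove the main theorem. For a current $\Lc$, put
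$$
\Lc_{[2]}(z_1,z_2)=\Lc_1(z_1)\,\iota_-R(e^{hc}x)^{-1}\Lc_2(z_2)\,\iota_-R(x).
$$
Modulo each power of $h$, this series takes values in $W((z_1))((z_2))$.

\begin{thm}\label{main}
Let $N\geqslant2$, $c\in\CC$ and $0\neq t\in h\CC[[h]]$. Let an admissible series $L$ and a current $\Lc$ on $W$ be related by \eqref{cur}. The following are equivalent.
\begin{enumerate}[(i)]
\item $L$ makes $W$ a restricted $\ahp$-module of level $c$.
\item $W$ has a structure of twisted $\phi$-coordinated $\vr$-module with $Y_W(T(0)\vac,z)=\Lc(z)$.
\item $\Lc_{[2]}$ is regular and $R(x)\Lc_{[2]}=\Lc_{[2]}^\dagger R(x)$.
\end{enumerate}
The structure in (ii) is unique, and it is given by
\begin{equation}\label{YW}
Y_W(T_{[n]}(u)\vac,z)=\kappa^nL^+_{[n]}(ze^u)\,L^-_{[n]}(ze^u)^{-1}.
\end{equation}
Consequently, the category of restricted $\ahp$-modules of level $c$ is isomorphic to the category of twisted $\phi$-coordinated $\vr$-modules.
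\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). On the topologically free module $\mathcal E=\om(W,W((z))_h)$, put
\begin{equation}\label{act}
T(u)\cdot X(z)=\kappa L^+(ze^u)\,X(z)\,L^-(ze^u)^{-1}.
\end{equation}
This is congruent to $X(z)$ modulo $h$, so it defines an action of the generators $T^{(r)}$. Since $A^{\pm\pm}=0$, we have $\widetilde RL_1^\pm L_2^\pm=L_2^\pm L_1^\pm\widetilde R'$, where $\widetilde R'=(1-x^N)R^*/\nu$ has no pole at $x^N=1$. Therefore
$$
\widetilde R\,L_1^+L_2^+X(L_1^-L_2^-)^{-1}=L_2^+L_1^+X(L_2^-L_1^-)^{-1}\widetilde R .
$$
As $\kappa$ is central by Lemma \ref{qdet}, this is \eqref{RTT}. So $\mathcal E$ is a ${\rm U}(R)$-module. Define $Y_W(a,z)=a\cdot\mathrm{id}_W$. Then \eqref{YW} and the vacuum property hold, and the twisting property follows from the equivariance of $L^\pm$.

Put $E^\pm=L_{[n]}^\pm(z_1e^u)$ and $F^\pm=L_{[m]}^\pm(z_2e^v)$, acting on complementary tensor factors. Iterating $A^{-+}=0$ and $A^{--}=0$ gives
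\begin{align*}
\iota_-R_{nm}(xe^{u-v+hc})\,E^-F^+&=F^+E^-\,\iota_-R^*_{nm}(xe^{u-v}),\\
R_{nm}(xe^{u-v})\,E^-F^-&=F^-E^-R_{nm}^*(xe^{u-v}).
\end{align*}
Hence
\begin{equation}\label{prod}
Y_W(T_{[n]}(u)\vac,z_1)\,Y_W(T_{[m]}(v)\vac,z_2)=\iota_-\Gamma(x)^{-1}\big[\kappa^{n+m}E^+F^+(E^-F^-)^{-1}\big].
\end{equation}
The bracket is regular. By \eqref{YW}, its value at $z_1=z_2e^{z_0}$ is $Y_W(T_{[n+m]}(z_0+u,v)\vac,z_2)$. Modulo given powers of $h,u_i,v_j$, a power of $z_1^N-z_2^N$ clears the poles of $\Gamma(x)^{-1}$. Comparison with \eqref{Y} now proves weak associativity for the coefficients of the $T_{[n]}(u)\vac$. Every monomial in the generators, multiplied by a power of $h$, lies in their span, and the monomials span a dense submodule. As $W$ is torsion-free, weak associativity holds on all of $\vr$.

{\em Uniqueness.} By \eqref{Y} with $n=1$ and weak associativity, $Y_W(T_{[m+1]}(z_0,v)\vac,z)$ is determined by $\Lc$ and $Y_W(T_{[m]}(v)\vac,z)$. Use induction on $m$.

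(ii)$\Rightarrow$(iii). Work modulo $h^k$, take $r$ large, and let $\mapsto$ denote the substitution $z_1=ze^u$, $z_2=z$. Weak associativity and \eqref{Y} give
\begin{multline}\label{w1}
(z_1^N-z_2^N)^r\Lc_1(z_1)R(e^{u+hc})^{-1}\Lc_2(z_2)R(e^u)\\ \mapsto z^{Nr}(e^{Nu}-1)^rY_W(T_1(u)T_2(0)\vac,z).
\end{multline}
Weak associativity with $b=\vac$ gives $Y_W(T_{[n]}(u+z_0)\vac,z)=Y_W(T_{[n]}(u)\vac,ze^{z_0})$. Together with unitarity, this turns the flip of \eqref{w1} into
\begin{multline}\label{w2}
(z_1^N-z_2^N)^r\Lc_2(z_2)R(e^{u-hc})\Lc_1(z_1)R(e^u)^{-1}\\ \mapsto z^{Nr}(e^{Nu}-1)^rY_W(T_2(0)T_1(u)\vac,z).
\end{multline}
The series $(z_1^N-z_2^N)^r\Lc_{[2]}$ is regular and equivariant in $z_1$. By \eqref{w1}, it vanishes to order $r$ at $z_1=z_2$. Since $z_1^N-z_2^N$ acts injectively on $W((z_1))((z_2))$, (D) shows that $\Lc_{[2]}$ is regular. Thus
$$
\Lc_{[2]}\mapsto Y_W(T_1(u)T_2(0)\vac,z),\qquad\Lc_{[2]}^\dagger\mapsto Y_W(T_2(0)T_1(u)\vac,z).
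$$
Now \eqref{RTT} and (D) give $\widetilde R\Lc_{[2]}=\Lc_{[2]}^\dagger\widetilde R$.

(iii)$\Rightarrow$(i). All $A^{\eps\eta}$ are divisible by $h$. Suppose they are divisible by $h^n$. We show that their leading terms $a^{\eps\eta}$ vanish. All congruences below are modulo $h^{n+1}$.

Put $\mathcal K=L^+(L^-)^{-1}$ and $Z=L_1^+L_2^+(L_1^-L_2^-)^{-1}$. The series $Z$ is regular. The definitions of $A^{-+}$ and $A^{--}$ give
\begin{align*}
(L_1^-)^{-1}\iota_-R(e^{hc}x)^{-1}L_2^+&\equiv L_2^+\,\iota_-R^*(x)^{-1}(L_1^-)^{-1}-h^na^{-+},\\
(L_2^-L_1^-R^*)^{-1}&\equiv(RL_1^-L_2^-)^{-1}+h^na^{--}.
\end{align*}
Combining these, and then using the definitions of $A^{++}$ and $A^{--}$, we obtain
\begin{equation}\label{KZ}
\mathcal K_{[2]}\equiv Z+h^n(a^{--}-a^{-+}),\qquad RZ-Z^\dagger R\equiv h^n(a^{++}-a^{--}).
\end{equation}
By Lemma \ref{qdet}, $[\kappa,\mathcal K_2(z_2)]\equiv h^nb$ with $b=\Pi_1(a^{++}-a^{+-})$. Flipping gives $[\kappa,\mathcal K_1(z_1)]\equiv h^nb^\dagger$ with $b^\dagger=\Pi_2(a^{-+}-a^{++})$. Hence
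$$
\Lc_{[2]}\equiv\kappa^2Z+h^nd,\qquad d=a^{--}-a^{-+}-b^\dagger .
$$
The first condition in (iii) says that $d$ is regular. The second, with \eqref{KZ}, then gives $a^{++}-a^{--}+d-d^\dagger=0$. By Lemma \ref{defect}, this is
\begin{equation}\label{key}
a^{++}-a^{-+}-a^{+-}+a^{--}+\Pi_1(a^{++}-a^{+-})+\Pi_2(a^{++}-a^{-+})=0 .
\end{equation}

Put $f^\eps=a^{\eps+}-a^{\eps-}+\Pi_2a^{\eps+}$. The pair $(f^+,f^-)$ is matched in $z_1$. We have $\Pi_1\Pi_2a^{++}=0$, because $\dagger$ both fixes and negates it. So \eqref{key} reads $f^+-f^-+\Pi_1f^+=0$. As $\Lambda$ is invertible, $f^+=f^-=0$. The same argument in $z_2$, applied to the matched pairs $(a^{\eps+},a^{\eps-})$, shows that all $a^{\eps\eta}$ vanish. By induction on $n$, \eqref{RLL} holds.

The last assertion now follows from Lemma \ref{fact} and \eqref{YW}.
\end{proof}

\begin{rem}
Some authors, including those of \cite{BJK}, add $\widehat{\mathcal S}$-locality to Definition \ref{mod}. It holds automatically. Indeed, $A^{\pm\pm}=0$ shows that $R_{nm}(xe^{u-v})$ intertwines the bracket in \eqref{prod} with the one for the opposite order of the two factors. After the poles are cleared, this is $\widehat{\mathcal S}$-locality. The deformed module map of \cite{BJK} has the shape of \eqref{YW} with $\kappa$ and $L^-$ omitted.
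\end{rem}

Put $\qdet T(u)=\xi^*T_1(u)T_2(u+h)\cdots T_N(u+(N-1)h)\xi$. The quotient of $\vr$ by $\qdet T(u)=1$ is the algebra considered in \cite{EK}. The relation $\Delta(z)=1$ defines $\mathcal A_{h,p}(\widehat{\mathfrak{sl}}_N)$, up to rescaling $L$ by a constant.

\begin{kor}\label{sl}
In Theorem \ref{main}, the map $Y_W$ factors through this quotient if and only if $\Delta(z)=1$. In that case $\kappa=1$. So the theorem also holds for $\widehat{\mathfrak{sl}}_N$.
\end{kor}

\begin{proof}
By Lemma \ref{qdet}, $\qdet T(u)$ acts in \eqref{act} by $X\mapsto\kappa^N\Delta(ze^u)X\Delta(t^*ze^u)^{-1}$. This is the identity if $\Delta=1$. Conversely, suppose $\kappa^N\Delta(z)=\Delta(t^*z)$. The constant terms give $\kappa^N=1$, so $\kappa=1$. The remaining coefficients of $\Delta$ then vanish, since $(t^*)^m\neq1$ for $m\neq0$.
\end{proof}

\section{Numerical nome}\label{secnum}

In this section, $0<\varrho<1$. We show that Definition \ref{mod} is then too restrictive, and we prove the equivalence for its analytic version.

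\subsection{Nonexistence of $\phi$-coordinated modules}

\begin{thm}\label{nogo}
If the nome is numerical and $c\neq0$, then every twisted $\phi$-coordinated $\vr$-module is zero.
\end{thm}

\begin{proof}
The derivation of \eqref{w1} and \eqref{w2} is valid for every nome. By \eqref{RTT}, the series
$$
R(e^u)\Lc_1R(e^{u+hc})^{-1}\Lc_2-\Lc_2R(e^{u-hc})\Lc_1R(e^u)^{-1}
$$
therefore vanishes modulo $h^4$ after multiplication by $(z_1^N-z_2^N)^r$ and the substitution $\mapsto$. Write $\Lc=1+h\mathcal J$ and $R(e^u)=1-h\mathsf r(u)+O(h^2)$. Modulo $h^4$, the series equals
$$
h^2[\mathcal J_1,\mathcal J_2]+h^3\big(c^2\mathsf r''+c\,[\mathsf r',\mathcal J_2-\mathcal J_1]-[[\mathsf r,\mathcal J_1],\mathcal J_2]\big).
$$
Suppose $w\in W\setminus hW$. Apply the identity to $w$ and take the coefficient of $z^{Nr}$. Then apply a $\CC$-linear functional on $W/h^4W$ that equals $1$ at $h^3w$. We find that every entry of $c^2(x^N-1)^r\mathsf r''$, where $x=e^u$, is a $\CC[x^{\pm1}]$-linear combination of $1$ and the entries of $\mathsf r$ and $\mathsf r'$.

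All entries of $\mathsf r,\mathsf r',\mathsf r''$ are meromorphic functions of $x$, invariant under $x\mapsto t_0^Nx$. The powers of $x$ are linearly independent over the field of such functions, being eigenvectors with distinct eigenvalues. So every entry of $\mathsf r''$ is a $\CC$-linear combination of $1$ and the entries of $\mathsf r$ and $\mathsf r'$. This is impossible, because $\mathsf r$ has a simple pole at $u=0$.
\end{proof}

\subsection{Convergent modules}

Call $W$ {\em graded} if $W=(\bigoplus_{d\geqslant0}W_d)[[h]]$ with $\dim W_d<\infty$. A {\em field} is a series $X(z)=\sum X_mz^m$ in which $X_m$ is an operator of degree $m$. A product of fields {\em converges} at a point if all $h$-coefficients of all its matrix coefficients converge absolutely there.

Consider a family of fields, each labelled by a {\em window} $[\alpha,\beta]\subset[0,\infty]$. We call the family {\em convergent} if every product $X^1(z_1)\cdots X^n(z_n)$ of its members converges on
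\begin{equation}\label{dom}
\beta_i|z_i|>\alpha_j|z_j|\quad\text{for all }i<j .
\end{equation}

\begin{lem}\label{win}
A convergent family stays convergent when any of the following is adjoined.
\begin{enumerate}[(a)]
\item A linear combination or $h$-adic limit of members with the same window, a member divided by $h$, or a member with $X_m$ replaced by $\mu_mX_m$, where each $h$-coefficient of the scalars $\mu_m$ grows at most polynomially. The window is unchanged or smaller.
\item $X(\lambda z)$ for $\lambda\in\CC^\times$, with the window $[|\lambda|\alpha,|\lambda|\beta]$.
\item $X(z)X'(z)$ if $\beta>\alpha'$, with the intersection of the two windows.
\item For $X$ with the window $[1,1]$, the parts of $X$ with $m\geqslant0$, $m\leqslant0$ and $m=0$, with the windows $[1,\infty]$, $[0,1]$ and $[0,\infty]$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a)--(c) follow from absolute convergence on the open set \eqref{dom}. For (d), we replace the new factors by $X$, one at a time. Suppose that the part with $m\geqslant0$ occupies place $k$. By \eqref{dom}, there is a $z'$ with $|z'|\geqslant|z_k|$ and
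$$\min_{i<k}\beta_i|z_i|>|z'|>\max_{j>k}\alpha_j|z_j|.$$
The product with $X(z')$ in place $k$ converges, and it dominates the given one term by term. The other two cases are the same, with $|z'|\leqslant|z_k|$ and with no condition, respectively.
\end{proof}

\begin{defn}
Let $W$ be graded. A {\em convergent $\ahp$-module of level $c$} is given by an equivariant matrix of fields $L(z)\equiv1\bmod h$ with two properties. All products $L_1(z_1)\cdots L_n(z_n)$ converge where $|z_i|>\varrho|z_j|$ for all $i<j$, and \eqref{RLL} holds for $\varrho<|x|<1$.

A {\em convergent twisted $\phi$-coordinated $\vr$-module} is given by fields $Y_W(a,z)$ whose products converge for $|z_1|>\dots>|z_n|$ and which satisfy Definition \ref{mod}. Here a series in $z_1,z_2$ is called regular if it converges for $\varrho<|x|<\varrho^{-1}$, and the substitution $z_1=z_2e^{z_0}$ is Taylor expansion. Morphisms preserve the degree.
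\end{defn}

\begin{thm}\label{conv}
For a numerical nome and all $N\geqslant 2$ and $c\in\CC$, Theorem \ref{main} and Corollary \ref{sl} hold for convergent modules. Here the entries of $\ell(z)$ and of $\Lc(z)$ are required to form convergent families with the window $[1,1]$.
\end{thm}

\begin{proof}
We follow Sections \ref{secA} and \ref{secmain}, checking that each product converges. By Zorn's lemma, any convergent family can be enlarged to one that is closed under the operations of Lemma \ref{win}.

Formula \eqref{L} reads $L(z)=1-h\ell_{\geqslant0}(z)-h\ell_{<0}(z/t)$. So $\ell$ has the window $[1,1]$ if and only if $L$ has the window $[1,\varrho^{-1}]$, which is the convergence condition in the definition. In that case, the windows are as follows:
$$
(L^+)^{\pm1},\ \Delta\colon\ [1,\varrho^{-1}],\qquad (L^-)^{\pm1}\colon\ [\varrho,1],\qquad\kappa\colon\ [0,\infty].
$$
Thus \eqref{cur} and $H(\ell)$ have the window $[1,1]$. The inverses of the operators \eqref{Lambda} are bounded uniformly in $m$. Hence the iteration in Lemma \ref{fact} stays inside a closed convergent family containing $\Lc$, and that lemma holds.

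In every other product in Sections \ref{secA} and \ref{secmain}, no $L^-(z_i)$ stands to the left of an $L^+(z_i)$. By \eqref{dom}, such a product converges for $\varrho<|x|<\varrho^{-1}$, with two exceptions. A factor $L^-(z_1)$ to the left of $L^+(z_2)$ restricts the domain to $|x|>1$, and there we used $\iota_-$. A factor $L^-(z_2)$ to the left of $L^+(z_1)$ restricts it to $|x|<1$, and there we used $\iota_+$.

On the annulus, the only poles of $R$ and $R^*$ are at $x^N=1$, so (D) holds for holomorphic functions. Absolute convergence justifies multiplying identities by further factors. The definition of a matched pair and formula \eqref{Lambda} were given for every $t_0$. Therefore Lemmas \ref{defect} and \ref{qdet}, uniqueness, the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i), and Corollary \ref{sl} hold with the same proofs.

For (i)$\Rightarrow$(ii), let $\mathcal E$ consist of the fields with the window $[1,1]$ in a closed convergent family containing $L$. It is topologically free, and \eqref{act} preserves it by Lemma \ref{win}(c). So the $Y_W(a,z)$ form a convergent family. Identity \eqref{prod} holds for $1<|x|<\varrho^{-1}$. Its bracket converges on the whole annulus, so the proof concludes as before.
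\end{proof}

\section{Constructing modules of arbitrary level}

In this section, the nome is arbitrary. We produce currents that satisfy condition (iii) by twisting trigonometric ones. The twist and the cocycle identity are versions of those in \cite{Fr,JKOS}. Thanks to Theorems \ref{main} and \ref{conv}, the matrix $R^*$ never has to appear.

\subsection{A trigonometric module}

Let $\sR(x)$ be $R(x)$ at $t=0$. It commutes with $F\ot F$ for every diagonal matrix $F$ with commuting entries. The matrices $Q=\sR(0)$ and $\sR(\infty)$ are diagonal, and $\tr_1\log Q=0$ by the normalization.

\begin{lem}\label{trig}
There is a graded $W\neq0$ with equivariant matrices of fields $\sL^\pm(z)\equiv1\bmod h$, power series in $z^{\pm1}$, which satisfy all the relations $A^{\eps\eta}=0$ with $R$ and $R^*$ replaced by $\sR$. The diagonal matrix $K=\sL^+(0)$ has commuting entries and $\det K=1$. The entries of $\sL^+$ and $\sL^-$ form a convergent family with the windows $[1,\infty]$ and $[0,1]$.
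\end{lem}

\begin{proof}
Take the completed free algebra on the entries of an equivariant series $\sum_{m\geqslant0}\mathsf l_mz^m$, graded by $m$. Let $\sL^+=1-h\sum\mathsf l_mz^m$ act by left multiplication. Let $W$ be the largest topologically free quotient module in which $A^{++}=0$ and $\mathsf l_0\cdot1=0$. It is nonzero, because $\sL^+=1$ is a solution.

Define $\sL^-$ on the free algebra recursively, by $\sL^-(z)1=1$ and
$$
\sL_1^-(z_1)\sL_2^+(z_2)w=\iota_-\sR(e^{hc}x)^{-1}\,\sL_2^+(z_2)\sL_1^-(z_1)w\;\iota_-\sR(x).
$$
The recursion shows that $\sL^-\equiv1\bmod h$. Exactly as in \cite[Lemma 2.1, Prop.\ 2.2]{EK}, the Yang--Baxter equation shows that $\sL^-$ preserves the ideal of the relation $A^{++}=0$, and that $A^{--}=0$. Also $\sL_1^-(z)K_2\cdot1=K_2\cdot1$, because $\sR(\infty)$ is diagonal. So $\sL^-$ acts on $W$.

At $z_1=0$, the relations say that $QK_1$ commutes with $\sL_2^\pm$. Hence the entries of $K$ commute, and monomials in the generators are their eigenvectors. So each homogeneous component of $W$ is spanned by finitely many monomials in the entries of $\mathsf l_m$, $m>0$. The operator $\tr\log K$ commutes with $\sL^+$ and annihilates $1$, so it vanishes.

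Finally, move all factors $\sL^-$ in a product to the right. Its matrix coefficients become expansions of rational functions, with poles only at $z_i^N=z_j^N$, where $\sL^-(z_i)$ stood to the left of $\sL^+(z_j)$. This gives convergence.
\end{proof}

\subsection{The twist}

Let $\vartheta F(z)=SF(tz)$. Consider the equations
\begin{equation}\label{tw}
\Phi=\vartheta(\Phi\sL^+),\quad J=\vartheta_1(J\sR),\quad B=\vartheta_1(B\sR\sL_1^+),\quad C=\vartheta_1\vartheta_2(C\sL_2^+\sL_1^+).
\end{equation}
Here $\Phi=\Phi(z)$, $J=J(x)$, $B$ and $C$ are power series in $z$, or in $x$ and $z_2$, with $z_1=xz_2$. The operator $\vartheta_1$ rescales $x$, while $\vartheta_1\vartheta_2$ rescales $z_2$.

Each equation has the form $Z=\vartheta(ZG)$ with $G\equiv1\bmod h$. Its solution is uniquely determined by its constant term $Z_0$ in the rescaled variable, through the iteration
\begin{equation}\label{iter}
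Z=Z_0+(1-\vartheta)^{-1}\vartheta\big(Z(G-1)\big)_{>0}.
\end{equation}
The constant term must itself satisfy $Z_0=S(Z_0G_0)$. With $\sigma=S(1-S)^{-1}$ on traceless diagonal matrices, we choose
$$
\Phi_0=\exp(\sigma\log K),\quad J_0=\exp(\sigma_1\log Q),\quad B_0=J_0(\Phi_0\ot1),\quad C_0=\Phi_0\ot\Phi_0 .
$$
Then $B_0=\exp(\sigma_1\log(QK_1))$ commutes with $\sL_2^\pm$, and $C_0$ commutes with $\sR$.

For a formal nome, all four series are polynomials modulo $h^k$. For a numerical nome, \eqref{iter} shows that $\Phi$ has the window $[\varrho,\infty]$. It also shows that, modulo $h^k$, each of $J,B,C$ and their inverses is a finite sum of products of entries of $K$, $\sL^+(t_0z_i)$ and $\sR(t_0x)$, with the terms multiplied by scalars of at most polynomial growth. So, by Lemma \ref{trig}, inserting these series or their flips into a product preserves convergence within $\varrho<|x|<\varrho^{-1}$.

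\begin{lem}\label{twist}
We have $R=J\,\sR\,(J^\dagger)^{-1}$, $\ C\sR=\sR C^\dagger$ and $\Phi_2(z_2)B=JC$.
\end{lem}

\begin{proof}
The first identity is holomorphic in $t$, so we may assume that $t$ is a complex number. The matrix $R'=J\sR(J^\dagger)^{-1}$ is equivariant and unitary, and it commutes with $g\ot g$ and $s\ot s$. Equation \eqref{tw} gives $\vartheta_1J^\dagger=J^\dagger\sR^{-1}$, so $\vartheta_1R'=R'$.

Let $\nu_0$ be $\nu$ at $t=0$. By Lemma \ref{norm} and $J(1)PJ^\dagger(1)^{-1}=P$, the matrices $R/\nu_0$ and $R'/\nu_0$ have simple poles at $x^N=1$ with the same residues. So the lowest $h$-coefficient of $R-R'$ is holomorphic on the annulus. By (L) it is a constant, and by the symmetry it is a scalar. By unitarity it is zero.

Both $C\sR$ and $\sR C^\dagger$ solve $Z=\vartheta_1\vartheta_2(Z\sL_1^+\sL_2^+)$, and they agree at $z_2=0$. This proves the second identity.

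For the third, put $D(Z)=\vartheta_1(Z\sR\sL_1^+)$ and $D'(Z)=\vartheta_1\vartheta_2(Z\sL_2^+\sL_1^+)$. These operators commute, as one sees by applying $\vartheta_1^2\vartheta_2$ to $\sL_2^+\sL_1^+\sR=\sR\sL_1^+\sL_2^+$. The series $\Psi=\Phi_2B$ is fixed by $D$, hence so is $D'\Psi$. At $x=0$,
$$
D'\Psi=\vartheta_1\vartheta_2(\Phi_2B_0\sL_2^+K_1)=\vartheta_2(\Phi_2\sL_2^+)\,J_0\,\big(S(\Phi_0K)\ot1\big)=\Phi_2B_0=\Psi .
$$
So $D'\Psi=\Psi$. The series $JC$ is also fixed by $D'$, and it remains to compare the two at $z_2=0$. There, both $\Psi$ and $JC_0$ solve $Z=\vartheta_1(Z\sR K_1)$, and they agree at $x=0$.
\end{proof}

\begin{thm}\label{exist}
For all $N\geqslant2$, all $c\in\CC$ and every nome, the current
$$
\Lc(z)=\Phi(z)\,\sL^+(z)\sL^-(z)^{-1}\,\Phi(e^{hc}z)^{-1}
$$
satisfies condition (iii). Hence the categories in Theorems \ref{main} and \ref{conv} contain nonzero objects. In particular, for $c\neq0$, the algebra $\vr$ has a nonzero module in the sense of Definition \ref{mod} if and only if the nome is formal.
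\end{thm}

\begin{proof}
Put $\mathsf K=\sL^+(\sL^-)^{-1}$. For a numerical nome, $\Lc$ has the window $[1,1]$ by Lemma \ref{win}. The relations of Lemma \ref{trig} give $\sR(x)\sL_1^+\mathsf K_2=\mathsf K_2\,\sR(e^{-hc}x)\sL_1^+$. So both $B\mathsf K_2$ and $\mathsf K_2B(z_1,e^{hc}z_2)$ solve $Z=\vartheta_1(Z\sR(e^{-hc}x)\sL_1^+)$. They agree at $z_1=0$, hence they are equal.

With $\Psi=\Phi_2B=JC$, this and Lemma \ref{twist} yield
$$
\Lc_2(z_2)=\Psi(z_1,z_2)\,\mathsf K_2(z_2)\,\Psi(z_1,e^{hc}z_2)^{-1},\qquad R\,\Psi^\dagger=\Psi\,\sR .
$$
In the definition of $\Lc_{[2]}$, replace $\Lc_1$ by the flip of the first formula. Replace $\Lc_2$ by the first formula with $e^{hc}z_1$ in place of $z_1$. The second formula cancels the inner factors, and we are left with
$$
\Lc_{[2]}=\Psi^\dagger(z_1,z_2)\;\mathsf K_{[2]}\;\Psi^\dagger(e^{hc}z_1,e^{hc}z_2)^{-1},
$$
where $\mathsf K_{[2]}$ is formed with $\sR$. The computation \eqref{KZ}, with no error terms, gives $\mathsf K_{[2]}=\sL_1^+\sL_2^+(\sL_1^-\sL_2^-)^{-1}$ and $\sR\mathsf K_{[2]}=\mathsf K_{[2]}^\dagger\sR$. Hence $\Lc_{[2]}$ is regular, and $R\Psi^\dagger=\Psi\sR$ gives $R\Lc_{[2]}=\Lc_{[2]}^\dagger R$. The last assertion follows from Theorems \ref{main} and \ref{nogo}.
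\end{proof}

\end{document}
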